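\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}\newcommand{\B}{\mathbb B}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cX}{\mathcal X}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\newcommand{\bP}{\mathbf P}\newcommand{\bPhi}{\boldsymbol\Phi}\newcommand{\bz}{\mathbf z}
\newcommand{\st}{\mathrm{st}}\newcommand{\reg}{\mathrm{reg}}\newcommand{\SD}{\mathrm{SD}}
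\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title[Spectral data in arbitrary rank]{Compactifying the Hitchin system of arbitrary rank via spectral data on nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horn and M\"oller compactified the rank two Hitchin system by replacing singular spectral curves with admissible double covers, and proved a spectral correspondence for these covers. We extend the construction and the correspondence to every rank $n$ and to arbitrary base spaces. Each component of the curve now carries several commuting Higgs fields, one for each scale on which eigenvalues collide.

We also show that the good boundary behavior of rank two does not persist. For every $n\ge3$ the residue conditions fail to characterize the limits of spectral curves, and in genus at least $10$ the modified Hitchin base is not toroidal. For any fixed curve and growing $n$, the boundary strata of the minimal resolution of the spectral map satisfy Murphy's law.
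\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fibers of the Hitchin map are governed by the spectral curves, and in rank $n$ these may be non-reduced or have singular points of any multiplicity up to $n$. It is natural to modify the Hitchin base until only nodal curves remain, and to ask whether sheaves on these curves still describe Higgs fields. Horn and M\"oller \cite{HM} did this in rank two. Their universal base is smooth with normal crossing boundary, its boundary points are characterized by residue conditions, and their main theorem \cite[Theorem~1.2]{HM} is a spectral correspondence over it.

This paper extends the base and the correspondence to every rank. It also shows that the normal crossing property and the characterization both fail from rank three on.

\para{Earlier work} The classical correspondence is due to Hitchin and to Beauville, Narasimhan and Ramanan \cite{BNR}. Degenerations of the base curve are treated in every rank in \cite{BBN} and \cite{DF}. There the Hitchin base is left unmodified, and \cite{DF} relates the fibers to compactified Jacobians over an open set of nodal spectral covers. Divisor classes on the unmodified base are computed in \cite{Ba}. Stable limits of curves on surfaces are known in special cases, such as certain plane curve singularities \cite{Has} and plane quintics \cite{De}. We know of no extension of \cite{HM} beyond rank two.

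\para{The modified Hitchin base} Fix $g\ge2$ and $n\ge2$. Let $\A=\A_{g,n}\to\Mb_g$ be the universal trace-free Hitchin base, and let $\A^\reg$ be the locus where the curve is smooth and the discriminant has simple zeros. The difference of two eigenvalues is an abelian differential of fixed type on the Galois closure of the spectral cover. We let it degenerate as a multi-scale differential in the sense of \cite{LMS}, while the cover degenerates as an admissible cover. We call the resulting objects \emph{multi-scale spectral covers}. Each includes a cover $\pi\colon\wh X\to X$ of nodal curves of degree $n$, where $X$ contracts to a stable curve $X_\st$ of genus $g$. The \emph{modified Hitchin base} $\B=\B_{g,n}$ is the normalized closure of $\A^\reg$ among these objects. For $n=2$ it is the space used in \cite{HM}.

\para{Multi-scale spectral data} Following \cite{HM}, we complete the Hitchin system by compactified Jacobians of $\wh X$. Fix a degree $d$ and put $\chi=d+n(1-g)$. Let $h\colon\SD\to\B$ be the rigidified stack of torsion-free rank one sheaves on $\wh X$ of Euler characteristic $\chi$ that are semistable for a general polarization of the family \eqref{eq:pol}.

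\begin{proposition}\label{prop:intro}
The stack $\B/\C^*$ is a proper Deligne--Mumford stack, and there is a proper morphism $b\colon\B\to\A\setminus0$ that is an isomorphism over $\A^\reg$. The map $h$ is flat and restricts over $\A^\reg$ to the classical Hitchin system. It is representable and proper if $\gcd(\chi,n(2g-2))=1$. Over the locus where $X_\st$ is smooth, $\gcd(d,n)=1$ suffices.
\end{proposition}

\para{Multi-scale spectral correspondence} In rank two, one rescaled Higgs field on each component of $X$ determines the cover. This is false in higher rank, since different pairs of eigenvalues collide at different speeds (Example~\ref{ex:three}). We therefore group the eigenvalues into nested clusters, subtract the mean of each cluster, and rescale. The clusters are analogous to the screens of \cite{FM} and the cluster pictures of \cite{DDMM}. This procedure yields differentials $\lambda^0,\dots,\lambda^L$ on $\wh X$, one for each level, with a joint characteristic polynomial $\bP$.

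A \emph{multi-scale Higgs pair} is a torsion-free sheaf of rank $n$ on $X$ with commuting Higgs fields $\Phi_0,\dots,\Phi_L$ whose joint characteristic polynomial is $\bP$, subject to a condition at the nodes (Definition~\ref{def:pair}).

\begin{theorem}\label{thm:main}
Let $n\ge2$, and fix a multi-scale spectral cover $\pi\colon\wh\cX\to\cX$ of rank $n$ over an arbitrary germ $S$ of a complex space. Then $\cF\mapsto(\pi_*\cF,\pi_*\lambda^0,\dots,\pi_*\lambda^L)$ is an equivalence between the categories of
\begin{itemize}
\item[i)] $S$-flat families of torsion-free rank one sheaves on $\wh\cX$, and
\item[ii)] multi-scale Higgs pairs on $\cX$ with characteristic polynomial $\bP$.
\end{itemize}
It commutes with base change and preserves stability and semistability. Over $\B$ it identifies $\SD$ with the rigidified stack of semistable multi-scale Higgs pairs.
\end{theorem}

For $n=2$ and $S$ a point this is \cite[Theorem~1.2]{HM}. The condition at the nodes is given there by a list of local models, and it is noted in \cite[\S7.3]{HM} that an abstract formulation is missing at ramified nodes. Definition~\ref{def:pair} supplies one. Theorem~\ref{thm:SL} is the version for $\mathrm{SL}(n,\C)$. It allows a varying smooth curve $X_\st$ and a non-reduced base, both of which are excluded in \cite[\S10]{HM}.

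\para{The spectral map and its resolution} For a smooth curve $X$ with Hitchin base $\A_n(X)$, the minimal resolution $\cR_n^X$ of the spectral map is the closure in $\A_n(X)\times\Mb_{n^2(g-1)+1}$ of the graph of the map that assigns the spectral curve. We stratify it by dual graphs and give the strata their reduced structure. Describing its points for all $n$ is posed as a goal in \cite[\S4]{HM}. The best one could hope for is that, as in rank two, residue conditions describe the limits and $\B$ is smooth with normal crossing boundary. We disprove both statements.

\begin{theorem}\label{thm:neg}
Let $g\ge2$ and $n\ge3$.
\begin{itemize}
\item[i)] There is a multi-scale spectral cover whose curve $\wh X$ is stable but is not a limit of smooth spectral curves, even if the base curve may vary.
\item[ii)] The open embedding $\A^\reg\subset\B_{g,n}$ is not toroidal if $g\ge10$, or if $n$ exceeds an absolute constant. In particular, $\B_{g,n}$ is then not smooth with normal crossing boundary.
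\item[iii)] Let $X$ be any smooth curve of genus $g$, let $Y$ be a scheme of finite type over $\Z$, and let $o\in Y(\C)$. For all large $n$, the reduced germ $(Y(\C),o)$ occurs, up to smooth factors, on a stratum of $\cR^X_n$.
\end{itemize}
\end{theorem}

Part iii) is an instance of Murphy's law in the sense of \cite{Va}. Like the analogous result of Keel and Tevelev on Chow quotients \cite{KT}, it rests on Mn\"ev's theorem. The rank three case of ii) has a different source, a singular locus of pencils of half-canonical divisors.

We do not give a pointwise criterion for a multi-scale spectral cover to lie in $\B$. Theorem~\ref{thm:main} does not need one, as it holds for non-smoothable covers too. It also applies over any desingularization of $\B$. Finitely many pairs $(g,n)$ are left open in ii).

\section{Spectral covers and multi-scale differentials}

This section fixes notation and states the known results that we use. We work over $\C$, and $K$ denotes the (relative) dualizing sheaf. The trace of a Higgs field splits off, so we consider only trace-free fields.

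\para{The spectral and the cameral curve} A point of $\A$ is a stable curve $X$ with a polynomial $P=y^n+q_2y^{n-2}+\dots+q_n$, where $q_j\in H^0(X,K^j)$. Thus $\dim\A=(n^2+2)(g-1)$. The spectral curve $\Sigma_P$ is the zero scheme of $P$ in the total space of $K$.

Over $\A^\reg$ there are $N=n(n-1)(2g-2)$ simple branch points. The \emph{cameral cover} $\rho\colon\wt X\to X$ parametrizes the orderings $(\lambda_1,\dots,\lambda_n)$ of the roots of $P$, see \cite{Do}. It is a smooth $S_n$-cover, with $w^*\lambda_i=\lambda_{w(i)}$. It is connected, since smoothing a union of $n$ general sections of $K$ produces all transpositions as monodromy.

The section $\delta=\lambda_1-\lambda_2$ of $\rho^*K$ vanishes simply at the fixed points of $(12)$ and nowhere else. As an abelian differential on $\wt X$, it has double zeros at these points and simple zeros at the other ramification points. Call this type $\mu$.

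\para{Admissible covers} Let $\cH$ be the stack of connected admissible $S_n$-covers $\rho\colon\wt\cX\to\cX$ of stable curves of genus $g$ with $N$ unordered marked points $\bz$, with a transposition as monodromy at each marked point. It is a proper Deligne--Mumford stack \cite{ACV}. Let $\pi\colon\wh\cX\to\cX$ be the quotient of $\wt\cX$ by the stabilizer of the index $1$. Over a node of $\cX$ it is a disjoint union of nodes, indexed by $a$, with
\begin{equation}\label{eq:node}
\hat u_a\hat v_a=f_a,\qquad u=\hat u_a^{r_a},\qquad v=\hat v_a^{r_a},\qquad \textstyle\sum_a r_a=n.
\end{equation}
Here $u,v$ are coordinates at the node and the $f_a$ are functions on the base.

\para{Multi-scale differentials} We number the levels $0,\dots,L$ from the top down. We need the following facts from \cite{LMS}; see also \cite{Tale}.
\begin{itemize}
\item[(M1)] The stratum of type $\mu$ is open and dense in a Deligne--Mumford stack $\Xi$ that carries a family of multi-scale differentials on pointed stable curves. The quotient $\Xi/\C^*$ is proper.
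\item[(M2)] A multi-scale differential over a germ $S$ provides a level function $\ell$ on the components of the special fiber, functions $t_1,\dots,t_L$ in the maximal ideal of $\cO_S$, and relative one-forms $\delta^0,\dots,\delta^L$. The form $\delta^0$ is a global section of $K$. For $k\ge1$, the form $\delta^k$ is defined, up to a unit of $\cO_S$, near the smooth points of the components with $\ell\ge k$, and there $\delta^{k-1}=t_k\delta^k$. Where $\ell=k$, the divisor of $\delta^k$ is the one prescribed by $\mu$. The germ at a nearby point $s$ is obtained by omitting $\delta^k$, and merging the levels $k-1$ and $k$, whenever $t_k(s)\ne0$.
\item[(M3)] Over a point these forms make up a \emph{twisted differential}. At a node between different levels the two orders add up to $-2$, and the upper form is holomorphic. At a node within a level there are simple poles with opposite residues. For each level and each connected component of the curve above it, the residues at the nodes that join the two add up to zero (the global residue condition). Every such twisted differential, taken up to rescaling of the lower levels, underlies a finite non-zero number of points of $\Xi$.
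\end{itemize}

For a family $\cX$ over a germ we write $X$ for the special fiber and $U\subset X$ for the complement of the nodes. Sheaves on $\cX$ are regarded as germs along $X$. In particular, a section \emph{along $U$} is a section on a neighborhood of $U$ in $\cX$.

\section{The modified Hitchin base}

\begin{definition}\label{def:cover}
A \emph{multi-scale spectral cover} of rank $n$ over a germ $S$ is a cover in $\cH(S)$ together with a multi-scale differential of type $\mu$ on $\wt\cX$, with double zeros at the marked fixed points of $(12)$, such that the following holds.
\begin{itemize}
\item[i)] The function $\ell$ is invariant under the stabilizer of $\{1,2\}$. The forms $\delta^k$ are invariant under the permutations that fix $1$ and $2$, and change sign under $(12)$.
\item[ii)] Put $\ell_{ij}=w^*\ell$ and $\delta^k_{ij}=w^*\delta^k$ for any $w$ with $w(1)=i$ and $w(2)=j$. For distinct $i,j,m$ we have $\delta^k_{ij}+\delta^k_{jm}=\delta^k_{im}$ wherever $\ell_{ij},\ell_{jm},\ell_{im}\ge k$.
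\end{itemize}
\end{definition}

We put $\delta^k_{ii}=0$ and $\ell_{ii}=\infty$. On a smooth curve, the formula $\lambda_i=\frac1n\sum_j\delta_{ij}$ recovers the roots of $P$. Hence $\A^\reg$ is a locally closed substack of the fiber product of $\cH$ and $\Xi$ over the moduli stack of the pointed curves $\wt X$. We define $\B$ to be the normalization of its closure. For $n=2$, the space of quadratic multi-scale differentials of \cite[Theorem~3.1]{HM} is smooth, and it is finite and birational over this closure. So it equals $\B$.

\begin{proposition}\label{prop:base}
The quotient $\B/\C^*$ is a proper Deligne--Mumford stack. Every germ mapping to $\B$ carries a multi-scale spectral cover. The identity of $\A^\reg$ extends to a proper morphism $b\colon\B\to\A\setminus0$ with $b^{-1}(\A^\reg)=\A^\reg$.
\end{proposition}

\begin{proof}
The first claim follows from (M1) and the properness of $\cH$.

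Let $S$ be a local chart of $\B$. It is normal, and the $t_k$ are invertible on the dense subset $S^\reg$. The level of a component is the unique $k$ for which $\delta^0/(t_1\cdots t_k)$ is holomorphic and non-zero at its general point. The identities of Definition~\ref{def:cover} hold for $\delta^0$ over $S^\reg$. Hence $\ell$ is invariant, and dividing by $t_1\cdots t_k$ gives the identities for $\delta^k$. They are preserved by base change.

The forms $\delta^0_{ij}$ vanish along the ramification sections, so they are sections of $\rho^*K$. The coefficients of $\prod_i(y-\frac1n\sum_j\delta^0_{ij})$ therefore descend to sections $q_j$ of $K^j$ on $\cX$. The contraction $\st\colon\cX\to\cX_\st$ is an isomorphism over the complement of a subset of codimension at least two in the normal space $\cX_\st$. So the $q_j$ extend to $\cX_\st$, and this defines $b$. By density, the sections on $\cX$ are the images of their extensions under the natural map $\st^*K\to K$. They do not all vanish on a fiber, because $\delta^0$ does not. Thus $b$ avoids the zero section.

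The map $b$ is proper because it is $\C^*$-equivariant and $\B/\C^*$ is proper. Finally, $\A^\reg$ is dense in $b^{-1}(\A^\reg)$, and it is closed there as the image of a section of a separated map.
\end{proof}

Stabilizing $\wh\cX$ shows that $\B$ resolves the spectral map.

\para{Rescaled eigenvalues} Fix a multi-scale spectral cover and a component of $\wt X$. Among $\ell_{ij},\ell_{jm},\ell_{im}$ the minimum $k$ is attained at least twice. Otherwise exactly one term of the relation in Definition~\ref{def:cover}~ii) would be non-zero on the special fiber. Hence, for every $k$, the \emph{clusters} $C^k_i=\{j:\ell_{ij}\ge k\}$ partition $\{1,\dots,n\}$. Define
\begin{equation}\label{eq:lambda}
\lambda^k_i=\frac1{|C^k_i|}\sum_{j\in C^k_i}\delta^k_{ij}.
\end{equation}
These are sections of $\rho^*K$ along $\rho^{-1}(U)$. They satisfy $\sum_i\lambda^k_i=0$ and
\begin{equation}\label{eq:diff}
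w^*\lambda^k_i=\lambda^k_{w(i)},\qquad \lambda^k_i-\lambda^k_j=\delta^k_{ij}\quad\text{if }\ell_{ij}\ge k .
\end{equation}
So $\lambda^k_1$ descends to a section $\lambda^k$ of $\pi^*K$ along $\pi^{-1}(U)$. For $c\in\C^{L+1}$ put $\lambda^c=\sum_kc_k\lambda^k$ and $\lambda_i^c=\sum_kc_k\lambda_i^k$. The \emph{characteristic polynomial} of the cover is
\[
\bP(y,c)=\prod_{i=1}^n(y-\lambda^c_i).
\]
Its coefficients are sections of powers of $K$ along $U$. Put $\cA=\pi_*\cO_{\wh\cX}$. In local statements we trivialize $K$.

\begin{lemma}\label{lem:gen}
Let $x\in U$. For general $c$, the map $y\mapsto\lambda^c$ is an isomorphism $\cO_{\cX,x}[y]/\bP(y,c)\to\cA_x$.
\end{lemma}

\begin{proof}
Both sides are free of rank $n$, so we may restrict to the special fiber. Let $\tilde x$ be a point over $x$, let $i\ne j$, and put $k=\ell_{ij}$. By \eqref{eq:diff}, the coefficient of $c_k$ in $\lambda^c_i-\lambda^c_j$ is $\delta^k_{ij}$. If $(ij)$ does not fix $\tilde x$, this coefficient is non-zero at $\tilde x$. If $(ij)$ fixes $\tilde x$, it has a simple zero there, and the other coefficients vanish at $\tilde x$ by equivariance.

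For general $c$, the discriminant $\prod_{i<j}(\lambda^c_i-\lambda^c_j)^2$ therefore has order one at $x$ if $x$ is marked, and order zero otherwise. This is also the order of the discriminant of $\cA_x$. Hence $1,\lambda^c,\dots,(\lambda^c)^{n-1}$ is a basis of $\cA_x$.
\end{proof}

\begin{example}\label{ex:three}
Consider locally the family $((y+1)^2-x^2+t^2)(y-2)$. The two branch points move to a rational tail with coordinate $\xi=x/t$. There the eigenvalues are $t(-1\pm t\sqrt{\xi^2-1})\,d\xi$ and $2t\,d\xi$. So $\ell_{13}=\ell_{23}=1$ and $\ell_{12}=2$, and on the tail
\[
(\lambda^1_i)=(-1,-1,2)\,d\xi,\qquad(\lambda^2_i)=\bigl(\sqrt{\xi^2-1},-\sqrt{\xi^2-1},0\bigr)\,d\xi .
\]
The leading term $\lambda^1$ does not see the double cover of the tail.
\end{example}

\section{Compactified Jacobians}

For a rational number $0<\epsilon\le1$ and a component $X_v$ of $X$ put
\begin{equation}\label{eq:pol}
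\theta_v=\frac\chi n\Bigl((1-\epsilon)\frac{\deg_{X_v}\st^*K}{2g-2}+\epsilon\,\frac{\deg_{X_v}K(\bz)}{2g-2+N}\Bigr).
\end{equation}
For a subcurve $Y\subset\wh X$ put $\phi(Y)=\sum_v\deg(Y/X_v)\,\theta_v$. A torsion-free rank one sheaf $\cF$ with $\chi(\cF)=\chi$ is \emph{semistable} if $\chi(\cF_Y)\ge\phi(Y)$ for all non-empty proper subcurves $Y$. Here $\cF_Y$ is the restriction modulo torsion. The sheaf is \emph{stable} if these inequalities are strict. For $n=2$ and $\epsilon=1$ this is the pointed canonical polarization of \cite{HM}.

We use two known facts. First, for a polarization given by a $\mathbb Q$-line bundle on a family of nodal curves, if all semistable sheaves are stable, then they form an algebraic space that is proper over the base \cite[Theorem~A]{Es}. Second, at a sheaf $\cF$ the stack of torsion-free rank one sheaves is, up to a smooth factor, given over the base by equations $\alpha_a\beta_a=f_a$ in new variables, one for each node at which $\cF$ is not invertible \cite{CMKV}.

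\begin{proof}[Proof of Proposition~\ref{prop:intro}]
The claims on $\B$ are Proposition~\ref{prop:base}. The local equations show that $h$ is flat, and the description over $\A^\reg$ is \cite{BNR}.

For properness it suffices to show that $\phi(Y)\notin\Z$ for all non-empty proper $Y$. Write $\phi(Y)=\chi\,((1-\epsilon)s_Y+\epsilon s'_Y)$, where $s_Y$ and $s_Y'$ are the fractions of the degrees of $\pi^*\st^*K$ and $\pi^*K(\bz)$ that lie on $Y$. Only finitely many pairs $(s_Y,s'_Y)$ occur, and $0<s'_Y<1$ by ampleness. Both gcd conditions imply $\chi\ne0$. So for all but finitely many $\epsilon$, integrality of $\phi(Y)$ forces $s_Y=s'_Y$, and hence $0<s_Y<1$ and $\chi s_Y\in\Z$. But $n(2g-2)s_Y$ is an integer, and so is $ns_Y$ if $X_\st$ is smooth. This contradicts the respective gcd condition.
\end{proof}

\section{The spectral correspondence}

Fix a multi-scale spectral cover over a germ $S$. Along the two punctured branches at a node \eqref{eq:node} we have $\bP=\prod_a\bP_a$, where $\bP_a$ collects the $r_a$ sheets that pass through the node $a$ of $\wh X$.

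\begin{definition}\label{def:pair}
A \emph{multi-scale Higgs pair with characteristic polynomial $\bP$} is an $S$-flat coherent sheaf $\cE$ on $\cX$ whose special fiber is torsion-free of rank $n$, together with a tuple $\bPhi$ of commuting maps $\Phi_0,\dots,\Phi_L\colon\cE\to\cE\otimes K$ defined along $U$, such that the following holds.
\begin{itemize}
\item[i)] We have $\det(y-\sum_kc_k\Phi_k)=\bP(y,c)$.
\item[ii)] Near each node, $\cE$ is a direct sum of $\bPhi$-invariant sheaves $\cE_a$ with characteristic polynomials $\bP_a$. The coordinates $u$ and $v$ have $r_a$-th roots $\mathsf u_a$ and $\mathsf v_a$ among the endomorphisms of $\cE_a$ that commute with $\bPhi$.
\item[iii)] These roots, once normalized, satisfy $\mathsf u_a\mathsf v_a=f_a$.
\end{itemize}
\end{definition}

The normalization is as follows. Along the branch $u\ne0$, the root $\mathsf u_a$ acts on the joint eigenlines by $\hat u_a$ times a fixed root of unity (see Section~\ref{ss:nodes}). We divide by this root of unity, and do the same for $\mathsf v_a$ along the other branch. Condition iii) turns out to be automatic if $S$ is a reduced point.

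\begin{remark}
Let $n=2$ and let $S$ be a point. Then $\lambda^k$ is supported on level $k$, so there is one Higgs field on each level, as in \cite{HM}. At an unramified node, ii) says that the pair is diagonal. At a ramified node it says that $u$ and $v$ are squares in the local endomorphism algebra of $(\cE,\bPhi)$. The local models of \cite[\S7.2]{HM} are by construction the direct images of rank one sheaves, so the proof below shows that they are exactly the pairs with this property.
\end{remark}

A pair over a point with $\chi(\cE)=\chi$ is \emph{semistable} if
\begin{equation}\label{eq:stab}
\chi(\cG)\le\sum_v\operatorname{rk}(\cG|_{X_v})\,\theta_v
\end{equation}
for all $\bPhi$-invariant subsheaves $0\ne\cG\subsetneq\cE$. It is \emph{stable} if the inequalities are strict. In families these conditions are imposed fiberwise.

Over a complex space $S\to\B$, a family of pairs is a sheaf $\cE$ with a germ of $\bPhi$ along each fiber. We require that the germs along nearby fibers arise, locally along $U$, by omitting the $\Phi_k$ with $t_k(s)\ne0$. When $\delta^k$ is multiplied by a unit, so is $\Phi_k$. This defines the stack of multi-scale Higgs pairs in Theorem~\ref{thm:main}.

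\section{Proof of the spectral correspondence}

Since $\pi$ is finite, $\pi_*$ identifies coherent sheaves on $\wh\cX$ with coherent $\cA$-modules. It preserves flatness over $S$, torsion-freeness of the fibers and Euler characteristics, and it commutes with base change. As in \cite{BNR} and \cite[\S8.4]{HM}, the task is to recover the $\cA$-module structure from the Higgs fields.

A direct image $\pi_*\cF$ is a multi-scale Higgs pair. Indeed, $\cF$ is invertible along $\pi^{-1}(U)$, which gives i). For ii) and iii), take the stalks of $\cF$ at the nodes $a$, with multiplication by $\hat u_a$ and $\hat v_a$. For the converse, fix a pair $(\cE,\bPhi)$.

\subsection{Smooth points}
Let $x\in U$ and choose $c$ as in Lemma~\ref{lem:gen}. The module $\cE_x$ is free. By Cayley--Hamilton, it has a unique $\cA_x$-module structure in which $\lambda^c$ acts as $\sum c_k\Phi_k$. On the special fiber this is a torsion-free sheaf on the smooth curve $\pi^{-1}(U)$. It has rank one on each branch, because $\bP(y,c)$ is squarefree. By flatness over $S$, the module $\cE_x$ is free of rank one over $\cA_x$.

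Each $\Phi_k$ commutes with the generator $\lambda^c$, so it is multiplication by some $\nu^k\in\cA_x$. Let $\nu^k_1,\dots,\nu^k_n$ be its conjugates on $\wt\cX$. Condition i) reads
\[
\prod_i\Bigl(y-\sum_kc'_k\nu^k_i\Bigr)=\prod_i\Bigl(y-\sum_kc'_k\lambda^k_i\Bigr)\qquad\text{for all }c',
\]
and the $i$-th factors agree for $c'=c$. Differentiate with respect to $c'_k$, and put $c'=c$ and $y=\lambda^c_i$. We obtain
\[
(\nu^k_i-\lambda^k_i)\prod_{j\ne i}(\lambda^c_i-\lambda^c_j)=0 .
\]
The product is not a zero divisor on the special fiber, and by flatness it is not one on $\wt\cX$. Hence $\nu^k=\lambda^k$.

Thus $\cE_x$ has exactly one $\cA_x$-module structure in which every $\lambda^k$ acts as $\Phi_k$. By uniqueness these structures glue along $U$. The endomorphisms of $\cE$ along $U$ that commute with $\bPhi$ are precisely the sections of $\cA$.

\subsection{Nodes}\label{ss:nodes}
We first note that
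\begin{equation}\label{eq:inj}
\text{a local section of $\cE$ that vanishes along $U$ is zero.}
\end{equation}
To see this, let $\mathfrak m\subset\cO_S$ be the maximal ideal. By flatness, $\mathfrak m^j\cE/\mathfrak m^{j+1}\cE$ is a sum of copies of the torsion-free special fiber. So the section lies in $\mathfrak m^j\cE$ for every $j$, and it vanishes by Krull's theorem.

At a node, the algebra $\cA$ is generated by the idempotents $e_a$ and the functions $\hat u_a,\hat v_a$. We show that their action extends from the punctured branches over the node.

The projector onto $\cE_a$ commutes with $\bPhi$, so along $U$ it is an idempotent of $\cA$. It equals $e_a$, because $\cE_a$ has characteristic polynomial $\bP_a$ and the linear factors of $\bP$ are distinct.

Along the branch $u\ne0$, the endomorphism $\mathsf u_a$ is a function on the connected punctured branch of $\wh\cX$ at $a$. Its $r_a$-th power is the unit $\hat u_a^{r_a}$. So it is $\hat u_a$ times a constant root of unity, and after normalization it is $\hat u_a$. By iii), we then have $\mathsf v_a=f_a/\hat u_a=\hat v_a$ along this branch. The same argument applies to the other branch.

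Thus the generators of $\cA$ act on $\cE$ at the node. By \eqref{eq:inj}, these extensions are unique and satisfy all relations that hold along $U$. Hence $\cE=\pi_*\cF$ for a flat family $\cF$ of torsion-free rank one sheaves. A morphism of pairs is $\cA$-linear along $U$ by Lemma~\ref{lem:gen}, and hence everywhere by \eqref{eq:inj}. This proves the equivalence.

If $S$ is a reduced point, then $\mathsf u_a$ is a nilpotent function along the branch $v\neq0$, so it vanishes there. Likewise $\mathsf v_a$ vanishes along $u\ne0$. So $\mathsf u_a\mathsf v_a=0=f_a$, and iii) is automatic.

\subsection{Stability and gluing}
Let $S$ be a point and let $\cG\subset\cE$ be invariant. Its saturation is invariant, has the same ranks, and has larger Euler characteristic unless it equals $\cG$. So it suffices to test \eqref{eq:stab} on saturated subsheaves.

By Lemma~\ref{lem:gen}, an invariant saturated subsheaf is generically an $\cA$-submodule, hence it is one everywhere. These subsheaves are therefore the sheaves $\pi_*\ker(\cF\to\cF_Y)$ for subcurves $Y$. For such a sheaf, \eqref{eq:stab} reads $\chi-\chi(\cF_Y)\le\chi-\phi(Y)$. This is the inequality that defines (semi)stability of $\cF$.

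Finally, by (M2) and \eqref{eq:lambda}, passing to a nearby germ omits the $\lambda^k$ with $t_k(s)\ne0$ and leaves the others unchanged. So $\pi_*$ defines a morphism of stacks over $\B$. It is an equivalence on all germs, hence an isomorphism. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The fixed determinant case}

Let $S\to\B$ be a morphism from a scheme such that $\cX_\st\to S$ is smooth. For an $S$-flat coherent sheaf $\cE$ on $\cX$, the complex $R\,\st_*\cE$ has finite Tor-dimension over $S$, so it is perfect on $\cX_\st$. In the relative Picard scheme of $\cX_\st$ we define
\[
\operatorname{Det}\cE=\det R\,\st_*\cE,\qquad \operatorname{Nm}\cF=\operatorname{Det}(\pi_*\cF)\otimes(\operatorname{Det}\cA)^{-1}.
\]
Both commute with base change, and over $\A^\reg$ they are the usual determinant and norm.

\begin{theorem}\label{thm:SL}
Let $\Lambda$ be a line bundle of relative degree $d$ on $\cX_\st$. The spectral correspondence identifies the pairs with $\operatorname{Det}\cE=\Lambda$ and the sheaves with $\operatorname{Nm}\cF=\Lambda\otimes K^{n(n-1)/2}$. The semistable ones form a closed substack $\SD_\Lambda\subset\SD\times_\B S$ that is flat over $S$. It is proper over $S$ if $\gcd(d,n)=1$.
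\end{theorem}

\begin{proof}
Over $\A^\reg$ we have $\cA=\bigoplus_{j<n}K^{-j}$, so $\operatorname{Det}\cA=K^{-n(n-1)/2}$. Since $\B$ is reduced and the Picard scheme is separated, this identity holds wherever $X_\st$ is smooth, and it pulls back to $S$. This gives the first claim.

The substack $\SD_\Lambda$ is the preimage of a section under $\operatorname{Det}$, so it is closed, and properness follows from Proposition~\ref{prop:intro}. For $M$ of degree zero on $\cX_\st$, twisting by $\st^*M$ preserves semistability and multiplies $\operatorname{Det}$ by $M^n$. Hence the twisting map $\SD_\Lambda\times_S\operatorname{Pic}^0\to\SD\times_\B S$ is a base change of multiplication by $n$, and so it is \'etale. Flatness of $\SD_\Lambda$ now follows from that of $h$.
\end{proof}

\section{Resolutions of the spectral map in higher rank}

In this section we prove Theorem~\ref{thm:neg}. Call a tuple $(\sigma_1,\dots,\sigma_m)$ of complex numbers \emph{Morse} if $\prod_i(\eta-\sigma_i)$ has $m$ distinct roots and $m-1$ distinct critical values. In this case, for $\kappa\ge1$ and $c\ne0$, the curve
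\begin{equation}\label{eq:model}
\prod_i(\eta-\sigma_i\xi^\kappa)=c
\end{equation}
has $m(m-1)\kappa$ simple branch points over the $\xi$-line. They are the solutions of $\gamma\,\xi^{m\kappa}=c$, where $\gamma$ runs through the critical values.

\subsection{Residue conditions do not suffice}

\begin{proof}[Proof of Theorem~\ref{thm:neg}~i)]
Put $\kappa=2g-2$. Let $X_0$ be hyperelliptic of genus $g$, let $p$ be a Weierstrass point, and let $\omega$ be a differential with divisor $\kappa p$. In the total space of $\cO_{\PP^1}(\kappa)$ consider the curves
\[
T:\ \eta^n+a_2(\xi)\eta^{n-2}+\dots+a_n(\xi)=0,\qquad\deg a_j\le j\kappa,
\]
that have $N$ simple branch points in $\C$ and on which $\eta\,d\xi$ has no residue at the $n$ points over $\infty$. The curves \eqref{eq:model} with $m=n$ and $\sum\sigma_i=0$ are examples, since on them $\eta=\sigma_i\xi^\kappa+O(\xi^{-2})$. The residues sum to zero, so they impose at most $n-1$ conditions. The equations thus form a family of dimension at least
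\[
\textstyle\sum_{j=2}^n(j\kappa+1)-(n-1)=(g-1)(n^2+n-2).
\]

Let $X=X_0\cup\PP^1$, with $p$ glued to $\infty$. Let $\wt X$ be the cameral curve of $T$ with a copy of $X_0$ attached at each point over $\infty$. At such a point $\eta_i\sim\sigma_i\xi^\kappa$ with distinct $\sigma_i$. Put $\delta^0=(\sigma_1-\sigma_2)\omega$ on the corresponding copy of $X_0$, and $\delta^1=(\eta_1-\eta_2)\,d\xi$ on the cameral curve. The orders at the nodes are $\kappa$ and $-\kappa-2$, and all residues vanish. By (M3) we obtain a multi-scale spectral cover. Its curve $\wh X$ is $T$ with $n$ copies of $X_0$ attached, and this curve is stable.

The direct image of $\cO_T$ is $\bigoplus_{j<n}\cO(-j\kappa)$. So the $n$ points over $\infty$ determine $\xi$ up to an affine map, and they determine $\eta$, which spans the trace-free sections of $\cO_T(\kappa)$, up to a scalar. The pairs $(X_0,p)$ have $2g-1$ moduli. The curves $\wh X$ therefore have at least
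\[
(g-1)(n^2+n-2)-3+(2g-1)=(g-1)(n^2+n)-2
\]
moduli. The smooth spectral curves form an irreducible family with at most $\dim\A-1$ moduli. So their singular limits have at most $(g-1)(n^2+2)-2$ moduli, which is smaller for $n\ge3$.
\end{proof}

For $n=2$ the two numbers agree, in accordance with the smoothing theorem of \cite{kdiff}.

\subsection{Unions of sections}

Let $X$ be smooth and let $P=\prod_i(y-\omega_i)$ with distinct one-forms $\omega_i$ of sum zero. We say that $P$ is \emph{of Morse type} if
\begin{itemize}
\item distinct singular points of $\Sigma_P$ lie over distinct points of $X$,
\item at each singular point the branches are $y=y_0(x)+\sigma_ix^\kappa+O(x^{\kappa+1})$ for some $\kappa\ge1$ and a Morse tuple $(\sigma_i)_{i\in I}$, and
\item the values of $\omega_1,\dots,\omega_n$ at a general point form a Morse tuple.
\end{itemize}
Let $Z$ be the reduced germ at $P$, in a chart of $\A$, of the set of products $\prod(y-\omega_i')$ on nearby curves whose discriminant has as many distinct zeros as that of $P$. Along $Z$ the singular points move holomorphically and keep their $I$ and $\kappa$. Let $Z_X\subset Z$ be the part over the fixed curve $X$.

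\begin{lemma}\label{lem:retract}
Let $P$ be of Morse type on a curve of genus $g_0\le g$. If $\A^\reg\subset\B_{g,n}$ is toroidal, then the normalization of $Z$ is smooth.
\end{lemma}

\begin{proof}
Let $Z'$ be the normalization of a branch of $Z$, and write $P_z$ for the polynomial at $z\in Z'$. We show that $Z'$ is a retract of a toroidal stratum. Let $\Delta$ be a small disc with coordinate $t$.

\emph{Step 1: a uniform smoothing.} Suppose first that $g=g_0$. Choose a family $q_z$ of $n$-differentials that do not vanish below the singular points. Put $P_{z,t}=P_z+t^eq_z$ with $e$ sufficiently divisible. At a singular point with $m=|I|$ branches substitute
\[
x=t^{e/(m\kappa)}\xi,\qquad y=y_0(x)+t^{e/m}\eta .
\]
Then $t^{-e}P_{z,t}$ is holomorphic in $(z,t,\xi,\eta)$, and at $t=0$ it defines a curve \eqref{eq:model}. The discriminant of $P_z$ vanishes to order $m(m-1)\kappa$ at this point. So these curves account for all branch points, and $P_{z,t}\in\A^\reg$ for $t\ne0$. The limit of the pointed base curve has one rational tail for each singular point.

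If $g>g_0$, first attach a fixed curve of genus $g-g_0$, with $n$ general one-forms of sum zero, at general points of both curves. Smooth the node by $uv=t^{3e}$ and extend the coefficients of the polynomial holomorphically. Then add $t^eq_z$, where $q_z$ is also non-zero at the node. The limits above are unaffected. In the frame $du/u$, the substitution $u=t^{e/n}\xi$, $y=t^{e/n}\eta$ gives a curve \eqref{eq:model} with $m=n$ and $\kappa=1$, and likewise for $v$. This accounts for the remaining $2n(n-1)$ branch points. The node is replaced by a chain of two rational curves.

In both cases, along each component of the limiting cameral curve, $\delta$ is a fixed power of $t$ times a form that is non-zero on this component for every $z$. Consider any arc through $(z,0)$ on which $t\not\equiv0$. The limiting pointed curve, the levels, and the twisted differential up to rescaling of the levels do not depend on the arc. By (M3), only finitely many points of $\B$ occur as limits.

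\emph{Step 2: lifting.} By Step 1, the normalized closure of $Z'\times\Delta^*$ in $(Z'\times\Delta)\times_\A\B$ is proper with finite fibers over $Z'\times\Delta$. A local chart of it is a finite normal cover of $Z'\times\Delta$, unramified where $t\ne0$. We may take $Z'$ contractible, so this cover extracts a root of $t$. After replacing $t$ by this root, we get a map from $Z'\times\Delta$ to a chart of $\B$. Let $\beta$ be the image of the origin.

\emph{Step 3: the retraction.} Let $O$ be the toroidal stratum through $\beta$. It is smooth, and it is the common zero set of the functions that vanish at $\beta$ and are invertible on $\A^\reg$. The pullback of such a function to $Z'\times\Delta$ has a non-empty zero divisor inside the irreducible divisor $t=0$. So it vanishes on all of $t=0$, and $Z'\times0$ maps to $O$.

The smoothing parameters of the nodes are among these functions, so the topological type of the cover is constant along $O$. Over the component of genus $g_0$ that deforms $X$, the cover thus remains trivial, and the branch points remain on the same number of tails. So $b$, followed by restriction to this component, maps $O$ to $Z$. (If $g>g_0$, the eigenvalues on this component have at most one simple pole, hence none.)

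The composition $Z'\to O\to Z$ is the normalization map. As $O$ is smooth, it maps onto the chosen branch of $Z$, and this map lifts to $Z'$. So $Z'$ is a holomorphic retract of $O$. A retract of a manifold is a manifold \cite{Ca}.
\end{proof}

The proof also applies after normalized blowups of ideals that are locally generated by functions invertible on $\A^\reg$, since these ideals pull back to powers of $t$. Such blowups therefore cannot repair Theorem~\ref{thm:neg}~ii).

\begin{lemma}\label{lem:ten}
For every $n\ge3$ there is a polynomial of Morse type in genus $10$ for which the normalization of $Z$ is singular.
\end{lemma}

\begin{proof}
Let $X$ be the curve $w^3=f(x)$ with $f$ squarefree of degree $12$, and let $F$ be the fiber over $x=\infty$. The genus is $10$, and $dx/w^2$ has divisor $6F$. So $\vartheta=\cO(3F)$ is a theta characteristic, with $W=H^0(\vartheta)=\langle1,x,x^2,x^3\rangle$. The Gaussian map $\wedge^2W\to H^0(K^2)$ sends $p_1\wedge p_2$ to $(p_1p_2'-p_1'p_2)\,dx^2/w^2$. Its kernel is spanned by the bivector
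\[
\tau=1\wedge x^3-3\,x\wedge x^2,
\]
which has rank four.

Let $v_1,v_2$ be a general basis of the base point free pencil $\Pi_0=\langle x^3-1,x\rangle$. Then $\tau\wedge v_1\wedge v_2=0$. Take the forms $v_1^2,v_2^2,0$ and $n-3$ general ones, and subtract their mean. The differences $v_1^2$ and $v_2^2$ have nine double zeros each. All other differences, including $(v_1-v_2)(v_1+v_2)$, have simple zeros, and all these divisors are disjoint. So the product is of Morse type.

Let $M$ be the Kuranishi space of $X$, over which $\vartheta$ extends uniquely. By \cite{Har} and \cite{Na} there is a holomorphic map $A\colon M\to\wedge^2W^*$ with $A(0)=0$ and $H^0(\vartheta_m)=\ker A(m)$, whose derivative at $0$ is a non-zero multiple of the dual of the Gaussian map. Consider the germ at $(0,\Pi_0)$ of
\[
Q=\{(m,\Pi)\in M\times\operatorname{Gr}(2,W):\Pi\subset\ker A(m)\}.
\]
A nearby product lies in $Z$ if and only if $\omega_1'-\omega_3'$ and $\omega_2'-\omega_3'$ are squares of sections of $\vartheta_m$. So the product of $Q$ with a smooth germ maps finitely and bijectively onto $Z$. It suffices to show that $Q$ is normal and singular.

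Let $A'$ be the restriction of $A$ to a complement of $\tau$ in $\wedge^2W$. The five entries of $A'$ and $22$ further functions $z$ are coordinates on $M$, and $A(\tau)=G(A',z)$ has no linear term. For a local frame $v_1,v_2$ of $\Pi$ put $\alpha_\Pi=(\,\cdot\,)\wedge v_1\wedge v_2$. Then $\Pi\subset\ker A$ if and only if $A=s\,\alpha_\Pi$ for a scalar $s$. In the variables $(s,\Pi,z)$, the germ $Q$ is thus the hypersurface $s\,\alpha_\Pi(\tau)=G(s\alpha'_\Pi,z)$. We rewrite this as
\[
s\,s'=G(0,z),
\]
where $s'$ restricts to $\alpha_\Pi(\tau)$ on $s=z=0$. Since $\tau$ has rank four, $\alpha_\Pi(\tau)=0$ is a smooth hyperplane section of the Grassmannian through $\Pi_0$. So $s,s',z$ are part of a coordinate system. Hence $Q$ is singular, and it is normal provided that $G(0,z)\not\equiv0$.

Suppose that $G(0,z)\equiv0$. Then $A=0$ is a family, with $22$ moduli, of curves with a base point free theta characteristic with four sections. The associated map to $\PP^3$ is either a triple cover of a twisted cubic or birational onto a curve of degree $9$. We bound the moduli in each case.
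\begin{itemize}
\item Trigonal curves of genus $10$ have $21$ moduli.
\item Suppose that the map is birational and that the image lies on a quadric. The map lifts to $\mathbb F_0$ or $\mathbb F_2$, with normal sheaf of degree $18+18$. The dimension of a family of such maps is at most the number of sections of the normal sheaf modulo torsion \cite[\S3.B]{HaMo}, which is at most $27$. The automorphism group of the surface has dimension at least $6$. This leaves at most $21$ moduli.
\item Otherwise the image lies on two irreducible cubics, since $h^0(\vartheta^3)=18$, and so it is their intersection. This leaves at most $\dim\operatorname{Gr}(2,20)-15=21$ moduli.
\end{itemize}
This is a contradiction.
\end{proof}

Write $D_{ij}$ for the divisor of $\omega_i-\omega_j$.

\begin{lemma}\label{lem:mnev}
Let $X$ and $(Y,o)$ be as in Theorem~\ref{thm:neg}~iii). For all large $n$ there is a polynomial $P$ of Morse type on $X$, with all $\kappa=1$ and with the $\omega_i$ not all collinear, such that:
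\begin{itemize}
\item[i)] $Z_X$ agrees with the reduced germ $(Y(\C),o)$ up to smooth factors, and $Z$ is the product of $Z_X$ and a smooth germ.
\item[ii)] No non-trivial automorphism of $X$ fixes a point of any $D_{ij}$. If an automorphism maps $D_{ij}$ to $D_{i'j'}$, then it is the identity or the hyperelliptic involution, and $\omega_i,\omega_j,\omega_{i'},\omega_{j'}$ are collinear.
\end{itemize}
\end{lemma}

\begin{proof}
By Mn\"ev's theorem \cite[Th\'eor\`eme~I.14]{La}, there is a configuration of distinct points in $\PP^2$ whose deformations with the same collinear triples form a germ that agrees with $(Y(\C),o)$ up to smooth factors. Add three general points $e_0,e_1,e_2$. For each old point $p$, add the intersection of the lines $e_0p$ and $e_1e_2$. Add general points of $e_1e_2$ until there are $n$ points. This changes the germ by a smooth factor. Moreover, any nearby configuration in a larger space with the same collinear triples now lies in the plane spanned by $e_0,e_1,e_2$.

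Apply a general projective transformation and place the configuration, with mean zero, in a general two-dimensional subspace $H\subset H^0(X,K)$. This gives the $\omega_i$. The pencil $H$ has no base point. Distinct lines of the configuration have distinct directions, and any two of these directions form a general pair. So the $D_{ij}$ are reduced, and they are disjoint for distinct lines. The singular points of $\Sigma_P$ persist in a deformation if and only if, for each collinear triple, the differences keep a common divisor, that is, stay proportional. This condition refers only to the vector space $H^0(K)$, and i) follows.

Since $\operatorname{Aut}X$ is finite, the $D_{ij}$ avoid all fixed points, and no automorphism maps the divisor of one line to that of another. An automorphism that preserves a general member of $H$ acts on $H$ as a scalar. As $H$ is general, it acts on $H^0(X,K)$ as a scalar. This gives ii).

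It remains to check the Morse conditions. The tuples in question are the points on one line of the configuration, and the image of the configuration under a general projection. In both cases they are distinct points $\sigma_1,\dots,\sigma_m\in\PP^1$, with a general point $s$ playing the role of infinity. Put $F=\prod(\eta-\sigma_i)$. The critical points of $F/(\eta-s)^m$ solve $\eta-mF/F'=s$. The left side has degree $m-1$, so there are $m-1$ distinct solutions $\eta_j(s)$. The critical values have the distinct logarithmic derivatives $m/(\eta_j-s)$ with respect to $s$. Hence they are distinct for general $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}~ii)]
For $g\ge10$, combine Lemmas~\ref{lem:retract} and~\ref{lem:ten}. For large $n$, combine Lemma~\ref{lem:retract} with Lemma~\ref{lem:mnev}, applied in genus two to the vertex of the quadric cone $x_1x_2=x_3^2$.
\end{proof}

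\subsection{The strata of the minimal resolution}

Consider a one-parameter smoothing of an ordinary $m$-fold point whose branches have slopes $\sigma_1,\dots,\sigma_m$. Stable reduction replaces the point by a \emph{tail}, attached once to each branch.

We define a standard tail $T(\sigma_1,\dots,\sigma_m)$ recursively. For $m=2$ it is a node. For $m\ge3$, take lines $E_i$ of slope $\sigma_i$, all but $E_1$ through the origin. Replace the origin by $T(\sigma_2,\dots,\sigma_m)$, and attach the point at infinity of $E_i$ to the $i$-th branch. Then $E_1$ has $m$ special points and the other $E_i$ have three. The dual graph has no non-trivial automorphism that fixes the branches.

\begin{lemma}\label{lem:tail}
If the tail of a smoothing has the dual graph of $T(\sigma_1,\dots,\sigma_m)$, compatibly with the labels of the branches, then it is isomorphic to this tail.
\end{lemma}

\begin{proof}
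The case $m=2$ is clear, so let $m\ge3$. We rescale as in \cite{Has}. Let $f_t(x,y)$ be the local equation. The leading form of $f_0$ is not a power of a linear form, so two of its partial derivatives of order $m-1$ are independent. After a translation depending on $t$, these two derivatives of $f_t$ vanish at the origin. Let $f_{t,j}$ be the part of $f_t$ of degree $j$, and put
\[
r=\min_{j<m}\frac{\operatorname{ord}_tf_{t,j}}{m-j}.
\]
Then $0<r<\infty$, and after a base change $r$ is an integer. The limit of $t^{-mr}f_t(t^rx,t^ry)$ defines a plane curve $E$ of degree $m$ with the $m$ given points at infinity. It has no $m$-fold point. Indeed, the two derivatives vanish together only at the origin, and the equation is not homogeneous.

Blowing up $(x,y,t^r)$ attaches $E$ to the branches in nodes. The tail is obtained from $E$ by replacing its singular points by their own tails and stabilizing. A component of $E$ of degree at least two has at least three special points, so it survives. It would be adjacent to two branches, which the dual graph excludes. So $E$ is a union of non-concurrent lines $E_i$. Each of them contains at least two singular points and survives.

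By the dual graph, $E_1$ contains $m-1$ singular points and every other line contains two. Hence $E_2,\dots,E_m$ are concurrent, and $E$ is the standard arrangement up to translation and scaling. Now apply induction at its $(m-1)$-fold point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}~iii)]
Take $P$ from Lemma~\ref{lem:mnev}. For $z\in Z_X$, let $C_z$ be the curve obtained from $\Sigma_z$ by inserting the standard tail at every singular point, with the branches in their natural order. It is stable, and it consists of copies $X_1,\dots,X_n$ of $X$ and of rational curves. Let $M$ be the locus in the Kuranishi space of $C_P$ where no node is smoothed. The family $C_z$ defines a holomorphic map $\psi\colon Z_X\to M$. We claim that near $(P,C_P)$ the stratum of $\cR_n^X$ is the graph of $\psi$. This proves the theorem.

\emph{The graph lies in the stratum.} Let $z=\prod(y-\omega'_i)$, and choose a one-form $\omega$ that does not vanish below the singular points. For small $t\ne0$, the union of the sections $\omega'_i+t^i\omega$ is nodal and stable. Rescaling successively by the powers of $t$ shows that its stable limit is $C_z$. The spectral map is regular at nodal spectral curves. So, after subtracting the mean, this arc lies in the closed set $\cR^X_n$, and so does its limit $(z,C_z)$.

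\emph{The stratum lies in the graph.} Let $(P_\nu,m_\nu)\to(P,0)$ be a sequence in the stratum, and let $C_\nu$ be the curve at $m_\nu\in M$. It is the stable limit of a one-parameter smoothing of $\Sigma_{P_\nu}$. Every component of $\Sigma_{P_\nu}$ dominates $X$, so it has geometric genus at least $g$, with equality only if it is a section. Hence $C_\nu$ maps onto $\Sigma_{P_\nu}$, and $\Sigma_{P_\nu}$ is the union of $n$ sections, the images of the $n$ components of genus $g$. Its singular points correspond to the tails of $C_\nu$. So there are as many as for $P$, and $P_\nu\in Z_X$.

We pass to a subsequence on which the $i$-th component of genus $g$ maps to the section with index $w(i)$, for a fixed permutation $w$, and on which these maps converge to automorphisms $\varphi_i$ of $X$. The tails join $X_i$ to $X_j$ exactly at the points of $D_{ij}$. Therefore $\varphi_i(D_{ij})=D_{w(i)w(j)}$, and $\varphi_i=\varphi_j$ on $D_{ij}$. By Lemma~\ref{lem:mnev}~ii), all $\varphi_i$ are equal, and $\omega_{w(i)}$ lies on every line of the configuration through $\omega_i$. There are at least two such lines, so $w$ is the identity.

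The common automorphism is the identity or the hyperelliptic involution. The latter lifts to an automorphism of the total space of $K$ that preserves every section and permutes the trace-free spectral curves. So we may assume that $\varphi_i=\mathrm{id}$.

Lemma~\ref{lem:tail} now gives isomorphisms $C_\nu\cong C_{P_\nu}$. Any limit of them is an automorphism of $C_P$ that is trivial on the $X_i$ and on the dual graph, hence trivial. Isomorphisms between fibers of a Kuranishi family come from automorphisms of the central fiber. So $m_\nu=\psi(P_\nu)$ for large $\nu$ in the subsequence. As the sequence was arbitrary, the claim follows.
\end{proof}

\para{Summary of notation}

\medskip
\begin{tabular}{l|l}
$X$, $X_\st$, $U$ & pointed base curve, its stabilization, complement of the nodes\\
$\rho\colon\wt X\to X$, $\pi\colon\wh X\to X$ & admissible $S_n$-cover, associated cover of degree $n$\\
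$\delta^k_{ij}$, $\ell_{ij}$ & rescaled differences of eigenvalues, their levels\\
$\lambda^k$, $\Phi_k$, $\bP$ & rescaled eigenvalues, Higgs fields, characteristic polynomial\\
$\A$, $\B$, $\cR^X_n$ & Hitchin base, modified Hitchin base, minimal resolution
\end{tabular}

\end{document}
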